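\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\,\mathrm d}
\newcommand{\HH}{\mathfrak H}
\newcommand{\G}{\varGamma}
\newcommand{\GN}[1]{\overline{\varGamma}_0(#1)}
\newcommand{\eor}{\hfill$\square$}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{subsection}

\begin{document}
\title[Kontsevich--Zagier Integrals, Term by Term]{Kontsevich--Zagier Integrals and\\ Automorphic Self-Energies, Term by Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of both main theorems in Y.~Zhou's \emph{Kontsevich--Zagier Integrals for Automorphic Green's Functions.~I}. The integral representations are obtained, in all weights and levels at once, by summing Laplace's integral for the Legendre function over the group. The weight-4 self-energies, namely seven special values and the closed form on $\varGamma_0(4)$, follow from two elementary Laplace equations and the maximum principle. No period is evaluated, and no elliptic integral or hypergeometric transformation is used. \textit{Subject Classification (AMS 2020)}: 11F03, 11F11, 11F67.
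\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and Motivations}\label{subsec:background}
Let $\G\subset PSL(2,\mathbb R)$ be a Fuchsian group of finite covolume, and let $\dist$ be the hyperbolic distance on the upper half-plane $\HH$. For an even weight $k=2n+2\geq4$, the automorphic Green's function is
\begin{align}
G_{k/2}^{\HH/\G}(z,z'):=-2\sum_{\gamma\in\G}Q_n(\cosh\dist(\gamma z,z')),\qquad z'\notin\G z,\label{eq:G}
\end{align}
where the Legendre function $Q_n$ is given by Laplace's integral
\begin{align}
Q_n(\cosh r):=\int_0^\infty\frac{\D u}{(\cosh r+\sinh r\cosh u)^{n+1}},\qquad r>0.\label{eq:Laplace}
\end{align}
Interest in these functions comes largely from the conjecture of Gross and Zagier \cite{GZ} on their CM values, now a theorem of Li and of Bruinier--Li--Yang (see \cite{BF} for the history). Starting from an example of Kontsevich and Zagier \cite[\S3.4]{KZ}, Zhou \cite{ZhouI} wrote Eq.~\ref{eq:G} as a difference of two explicit integrals, for every group $\GN N=\G_0(N)/\{\pm1\}$ without cusp forms of weight $k$. From these integrals Zhou then computed several renormalized diagonal values, or ``self-energies'', in weight 4.

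The proof in \cite{ZhouI} checks that the proposed integrals have the properties which characterize a Green's function. This calls for the vanishing of certain periods, which for $k>4$ is established weight by weight with elliptic integrals. The self-energies require $_3F_2$ and $_4F_3$ transformations, Jacobi elliptic functions and multiple integrals over the sphere. The sequel \cite{ZhouII} derives the level-4 self-energy again, through integrals on Legendre--Ramanujan curves.

There are other approaches to the integral representations. Mellit \cite[Chap.~1]{Mellit} showed that an iterated Maa{\ss} derivative of the Green's function is one of Petersson's meromorphic Poincar\'e series, and recovered the former from the latter by means of Eichler--Shimura cohomology. Brown and Fonseca \cite{BF} developed a matrix-valued version of this theory. At level one, Sakharova \cite{Sakharova} compared Fourier--Bessel expansions to express the Green's function as a raised Eichler integral plus an Eisenstein series, and identified that series with a period. Such periods were evaluated at CM points by L\"obrich and Schwagenscheidt \cite{LS}, and for groups of genus zero by Au \cite{Au}, who used Bol's identity and Eichler integrals of Eisenstein series.

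On these routes one has to control the periods of a modular form, or to know the Fourier expansion of the Green's function. Our observation is that neither is necessary, because Zhou's formula already holds for each single term of Eq.~\ref{eq:G}, where it is Eq.~\ref{eq:Laplace} in another variable. The self-energies also yield to a termwise computation, which is independent of the integral representations.

\subsection{Notations and Statement of Results}
We write $z=x+iy$, $z'=x'+iy'$ and $q=e^{2\pi iz}$. The symbols $\eta$, $\Delta=\eta^{24}$, $E_k=1+O(q)$ and $j=E_4^3/\Delta$ have their usual meanings. For $N\in\{2,3,4\}$, put
\begin{align}
\alpha_N(z):=\left\{1+N^{-6/(N-1)}\left[\frac{\eta(z)}{\eta(Nz)}\right]^{24/(N-1)}\right\}^{-1},\qquad M_N(z):=\frac{NE_2(Nz)-E_2(z)}{N-1}.\label{eq:alpha}
\end{align}
The holomorphic and non-holomorphic versions of $E_2$ give the same $M_N$. The operator
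\begin{align}
\mathcal D_n:=y^n\left(\frac{\partial}{\partial y}\circ\frac1y\right)^n
\end{align}
always acts on the variable $z$. Paths of integration are piecewise smooth, avoid $\G z$, and approach cusps vertically; otherwise they are arbitrary. Removable singularities are understood to be filled in.

The following are Theorems 1.2.1 and 1.2.2 of \cite{ZhouI}. In the first, we have collected the constants and modular factors of each integrand into one function $F$.

\begin{theorem}[Zhou's Integral Representations]\label{thm:KZ}
Let $k=2n+2$, and define $F(\zeta,z)$ as follows.

\emph{(a)} For $N\in\{2,3,4\}$ and $k=4$,
\begin{align*}
F(\zeta,z):=-2\pi\,\alpha_N(\zeta)[1-\alpha_N(\zeta)]M_N(\zeta)^2\,\mathcal D_1\frac1{[\alpha_N(\zeta)-\alpha_N(z)]M_N(z)}.
\end{align*}

\emph{(b)} For $N=2$ and $k=6$,
\begin{align*}
F(\zeta,z):=\frac\pi2\,\alpha_2(\zeta)[1-\alpha_2(\zeta)]M_2(\zeta)^3\,\mathcal D_2\frac1{[\alpha_2(\zeta)-\alpha_2(z)]M_2(z)^2}.
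\end{align*}

\emph{(c)} For $N=1$ and $k\in\{4,6,8,10,14\}$,
\begin{align*}
F(\zeta,z):=\frac{(-1)^{n+1}\pi}{2^{n-2}\,n!}\,E_k(\zeta)\,\mathcal D_n\frac{j(z)E_6(z)}{[j(\zeta)-j(z)]E_4(z)E_k(z)}.
\end{align*}
In each case, for all $z,z'\in\HH$ with $z'\notin\G_0(N)z$,
\begin{align}
G_{k/2}^{\HH/\GN N}(z,z')={}&\frac1{(y')^n}\R\int_{z'}^{i\infty}F(\zeta,z)\frac{(\zeta-z')^n(\zeta-\overline{z'})^n\D\zeta}{i}\notag\\
&-\frac1{(y')^n}\R\int_0^{i\infty}F(\zeta,z)\frac{\zeta^{2n}\D\zeta}{i}.\label{eq:KZ}
\end{align}
\end{theorem}

If $z$ has period $m$, that is, if its stabilizer in $\G$ has order $m$, then the weight-4 self-energy at $z$ is
\begin{align}
G_2^{\HH/\G}(z):=\lim_{z'\to z}\left[G_2^{\HH/\G}(z,z')-2m\log(2\pi|z-z'|)\right]-\frac m3\log|\Delta(z)|.\label{eq:self}
\end{align}

\begin{theorem}[Zhou's Weight-4 Self-Energies]\label{thm:self}
\emph{(a)} One has
\begin{align*}
G_2^{\HH/\GN1}(i)&=-4\log6,& G_2^{\HH/\GN1}\left(\tfrac{1+i\sqrt3}2\right)&=-3\log12,\\
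G_2^{\HH/\GN2}\left(\tfrac i{\sqrt2}\right)&=-3\log2,& G_2^{\HH/\GN2}\left(\tfrac{i-1}2\right)&=-4\log2,\\
G_2^{\HH/\GN3}\left(\tfrac i{\sqrt3}\right)&=-2\log\tfrac3{\sqrt[3]4},& G_2^{\HH/\GN3}\left(\tfrac{3+i\sqrt3}6\right)&=-3\log3,\\
G_2^{\HH/\GN4}\left(\tfrac i2\right)&=-\log2.
\end{align*}

\emph{(b)} For every $z\in\HH$,
\begin{align*}
G_2^{\HH/\GN4}(z)=-\frac13\log\left|\frac{\Delta(z)}{\Delta(2z)}\right|.
\end{align*}
\end{theorem}

\subsection{Plan of the Proof}
From now on, the stabilizer $\G_\infty$ of $i\infty$ in $\G$ is generated by $z\mapsto z+1$. Any other cusp is treated by conjugating it into this position. Besides the basic properties of $\eta$, $E_k$ and $j$, we use three classical facts.
\begin{itemize}
\item[(F1)] For $s>1$, the series $\mathcal E_\G(z,s):=\sum_{\gamma\in\G_\infty\backslash\G}(\I\gamma z)^s$ converges and equals $y^s+O(y^{1-s})$ as $y\to\infty$. It is an eigenfunction of $L:=y^2(\partial_x^2+\partial_y^2)$ with eigenvalue $s(s-1)$ \cite[Chap.~3]{Iwaniec}.
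\item[(F2)] The space of cusp forms $\mathcal S_k(\G_0(N))$ is zero for the pairs $(N,k)$ in Theorem~\ref{thm:KZ} \cite[Chap.~3]{DS}.
\item[(F3)] For $N\leq4$, the function $J=q^{-1}+O(1)$ in the table below maps $X_0(N)$ isomorphically onto the Riemann sphere. The cusps and elliptic points are exactly the three points where $J\in\{\infty,0,\kappa\}$ (see \cite{Maier}).
\end{itemize}
\begin{align*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|l}
N&J&\kappa&\text{point with }J=0&\text{point with }J=\kappa\\\hline
1&j&1728&(1+i\sqrt3)/2,\text{ period }3&i,\text{ period }2\\
2&\kappa/\alpha_2&64&(i-1)/2,\text{ period }2&\text{cusp }0,\text{ width }2\\
3&\kappa/\alpha_3&27&(3+i\sqrt3)/6,\text{ period }3&\text{cusp }0,\text{ width }3\\
4&\kappa/\alpha_4&16&\text{cusp }1/2,\text{ width }1&\text{cusp }0,\text{ width }4
\end{array}
\end{align*}
Orders of vanishing are measured in $z$ at points of $\HH$, and in the local parameter at cusps. By (F3), the weight-2 form $J'$ has order $m-1$ at a point of period $m$, and a simple zero at each cusp other than $i\infty$.

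In \S\ref{subsec:termwise} we prove Eq.~\ref{eq:KZ} for every level and weight, with a Poincar\'e series in the place of $F$. In \S\ref{subsec:closed} we identify this series by its poles, which proves Theorem~\ref{thm:KZ}. In \S\ref{subsec:Laplace} we attach to the diagonal of the Green's function a companion series whose Laplacian is constant. We sum that series in \S\ref{subsec:B}, and deduce Theorem~\ref{thm:self} in \S\ref{subsec:values}. No result of \cite{ZhouI,ZhouII} is used.

\section{Integral Representations by Termwise Integration}
\subsection{Summation of Laplace's Integral over the Group}\label{subsec:termwise}
Recall that $r=\dist(\zeta,z)$ satisfies
\begin{align}
\cosh^2\frac r2=\frac{|\zeta-\overline z|^2}{4y\I\zeta},\qquad\tanh\frac r2=\frac{|\zeta-z|}{|\zeta-\overline z|}.\label{eq:dist}
\end{align}
One estimate will serve for the whole paper.

\begin{lemma}[A Majorant]\label{lm:maj}
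For $s>1$, the series
\begin{align}
\sum_{\gamma\in\G}\left(\frac{\I\gamma z}{|\zeta-\gamma\overline z|^2}\right)^s\label{eq:maj}
\end{align}
converges locally uniformly on $\HH\times\HH$. With $t=\I\zeta$, its sum is at most $(t^{-2s}+\pi t^{1-2s})\mathcal E_\G(z,s)$. If the terms with $\gamma\in\G_\infty$ are omitted, one may replace $\mathcal E_\G(z,s)$ by $\mathcal E_\G(z,s)-y^s$.
\end{lemma}
\begin{proof}
Sum over each coset $\G_\infty\gamma$, using $\sum_{\ell\in\mathbb Z}[(\xi-\ell)^2+t^2]^{-s}\leq t^{-2s}+\pi t^{1-2s}$ for real $\xi$. Convergence is locally uniform because, by Eq.~\ref{eq:dist}, the terms change by uniformly bounded factors as $(\zeta,z)$ moves in a compact set.
\end{proof}

Consider the real quadratic polynomial
\begin{align}
p_z(\zeta):=\frac{(\zeta-z)(\zeta-\overline z)}{2y},\qquad\text{for which}\quad p_{\gamma z}(\gamma\zeta)=\gamma'(\zeta)p_z(\zeta),\quad\gamma\in PSL(2,\mathbb R).\label{eq:p}
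\end{align}

\begin{lemma}[The Formula for a Single Term]\label{lm:single}
For $z\neq z'$, and along any paths avoiding $z$,
\begin{align}
\I\int_{z'}^{i\infty}\frac{p_{z'}(\zeta)^n\D\zeta}{p_z(\zeta)^{n+1}}=-Q_n(\cosh\dist(z,z')),\qquad\I\int_0^{i\infty}\frac{\zeta^{2n}\D\zeta}{p_z(\zeta)^{n+1}}=0.\label{eq:single}
\end{align}
\end{lemma}
\begin{proof}
Both differentials are holomorphic on the Riemann sphere except at $z$ and $\overline z$, and are real along $\partial\HH=\mathbb R\cup\{\infty\}$. A loop around $z$ can be deformed into $\partial\HH$, so the integral over it is real. The imaginary parts therefore depend only on the end points, and do not change when an end point slides along $\partial\HH$. This proves the second formula.

For the first, the same remark and Eq.~\ref{eq:p} allow us to assume $z'=i$ and $z=ie^{-r}$ with $r>0$. On the path $\zeta=ie^\theta$ we have $p_{z'}=-e^\theta\sinh\theta$ and $p_z=-e^\theta\sinh(\theta+r)$, so the integral is
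\begin{align*}
-i\int_0^\infty\frac{\sinh^n\theta\D\theta}{\sinh^{n+1}(\theta+r)}=-i\int_0^\infty\frac1{(\cosh r+\sinh r\coth\theta)^{n+1}}\frac{\D\theta}{\sinh\theta}.
\end{align*}
The substitution $\coth\theta=\cosh u$ turns this into $-i$ times Eq.~\ref{eq:Laplace}.
\end{proof}

Now form Petersson's Poincar\'e series and its absolute counterpart:
\begin{align}
\Psi(\zeta,z):=\sum_{\gamma\in\G}p_{\gamma z}(\zeta)^{-n-1},\qquad\Psi^*(\zeta,z):=\sum_{\gamma\in\G}|p_{\gamma z}(\zeta)|^{-n-1}.
\end{align}
By Eq.~\ref{eq:dist}, $|p_z(\zeta)|^{-1}=2y|\zeta-\overline z|^{-2}\coth(r/2)$. So Lemma~\ref{lm:maj}, with $s=n+1$, shows that both series converge locally uniformly for $\zeta\notin\G z$. Since the orbit $\G z$ has bounded height, it also gives
\begin{align}
\Psi^*(\zeta,z)=O(t^{-2n-1})\qquad\text{as }t=\I\zeta\to\infty.\label{eq:decay}
\end{align}
By Eq.~\ref{eq:p} the same holds at every cusp after conjugation, and $\Psi(\cdot,z)$ is a meromorphic modular form of weight $k$. Its poles lie in $\G z$. It vanishes at all cusps, and hence decays exponentially there.

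\begin{proposition}[Integral Representations in Arbitrary Level and Weight]\label{prop:general}
Let $\G=\GN N$ with $N\geq1$, let $n\geq1$, and let $z'\notin\G z$. With $P(\zeta):=\zeta^{2n}/(2y')^n$, we have
\begin{align}
\frac12G_{n+1}^{\HH/\G}(z,z')=\I\left[\int_{z'}^{i\infty}\Psi(\zeta,z)p_{z'}(\zeta)^n\D\zeta-\int_0^{i\infty}\Psi(\zeta,z)P(\zeta)\D\zeta\right].\label{eq:general}
\end{align}
\end{proposition}
\begin{proof}
By Cauchy's theorem we may let both paths end with the same ray $[iT,i\infty)$, lying above all poles. The bracket becomes
\begin{align*}
\int_{z'}^{iT}\Psi\,p_{z'}^n\D\zeta-\int_0^{iT}\Psi\,P\D\zeta+\int_{iT}^{i\infty}\Psi\,(p_{z'}^n-P)\D\zeta.
\end{align*}
These integrals remain absolutely convergent when $\Psi$ is replaced by $\Psi^*$. The first path is compact. On the second, Eq.~\ref{eq:decay} at the cusp $0$ gives $\Psi^*(it,z)=O(t^{-2n-2}\cdot t^{2n+1})$ as $t\to0$, so $\Psi^*P$ is bounded. On the third, $p_{z'}^n-P$ has degree at most $2n-1$, so the integrand is $O(t^{-2})$.

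We may thus integrate term by term. By Lemma~\ref{lm:single}, the term indexed by $\gamma$ has imaginary part $-Q_n(\cosh\dist(\gamma z,z'))$.
\end{proof}

\begin{remark}
This explains the second integral in Eq.~\ref{eq:KZ}. For the first integral alone, the majorant is only $O(1/t)$. The second cancels the leading power of $\zeta$, while contributing nothing to any individual term. Termwise integration is of course a familiar way to compute periods of such series (see \cite{KohnenZagier}). A differential counterpart of Lemma~\ref{lm:single} is in \cite[\S1.4]{Mellit}.\eor
\end{remark}

\subsection{Closed Forms for the Poincar\'e Series}\label{subsec:closed}
Let $(N,k)$ be as in Theorem~\ref{thm:KZ}. Put $g:=E_k$ if $N=1$, and $g:=(1-\alpha_N)M_N^{n+1}$ otherwise, and define
\begin{align}
K(\zeta,z):=\frac{g(\zeta)}{J(\zeta)-J(z)}\,\frac{J'(z)}{i\,g(z)}.\label{eq:K}
\end{align}
This is the kernel behind Zhou's integrands; for $N=1$ it goes back to Asai, Kaneko and Ninomiya \cite{AKN}. Its comparison with a Poincar\'e series is a standard argument (cf.\ \cite[Theorem~1.5.3]{Mellit} and \cite[Proposition~2.9]{Au}), which we give in full.

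\begin{proposition}[Identification of the Integrand]\label{prop:closed}
For $\zeta\notin\G_0(N)z$, one has $\mathcal D_nK(\zeta,z)=(-1)^nn!\,\Psi(\zeta,z)$.
\end{proposition}
\begin{proof}
We first check that $g$ is a holomorphic modular form vanishing at all cusps other than $i\infty$, and that $J'/g$ is holomorphic on $\HH$. For $N=1$, this follows from
\begin{align}
\frac{J'}{ig}=-\frac{2\pi jE_6}{E_4E_k}=-\frac{2\pi E_{14-k}}\Delta\qquad(E_0:=1).\label{eq:ratio1}
\end{align}
For $N>1$, logarithmic differentiation of $J-\kappa=[\eta(z)/\eta(Nz)]^{24/(N-1)}$ gives $J'=-2\pi i(J-\kappa)M_N$, so that
\begin{align}
g=\frac{(J-\kappa)M_N^{n+1}}J,\qquad\frac{J'}{ig}=-\frac{2\pi J}{M_N^n}.\label{eq:ratioN}
\end{align}
By (F3), the holomorphic form $M_N$ vanishes only where $J=0$: to order $m-1$ at an elliptic point of period $m$, and to order $1$ at the cusp $1/2$ when $N=4$. Hence $g$ vanishes at the cusps other than $i\infty$. At an elliptic point, the two functions in Eq.~\ref{eq:ratioN} have orders $n(m-1)-1$ and $m-n(m-1)$. Both are non-negative, as $n=1$ or $n=m=2$.

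It follows that $\mathcal D_nK(\zeta,z)$ is $g(\zeta)$ times a polynomial in $1/[J(\zeta)-J(z)]$ without constant term, whose coefficients are continuous in $z$. As a function of $\zeta$, it is therefore modular of weight $k$, has poles only in $\G_0(N)z$, and vanishes at all cusps.

Suppose that $z$ is not elliptic. Near the diagonal, $K$ and $1/p_z(\zeta)$ both differ from $1/[i(\zeta-z)]$ by functions that are smooth in $(\zeta,z)$ and holomorphic in $\zeta$. So $\mathcal D_nK$ has the same principal part at $\zeta=z$ as
\begin{align*}
\mathcal D_n\frac1{p_z(\zeta)}=2y^{n+1}\left(\frac1y\frac\partial{\partial y}\right)^n\frac1{(\zeta-x)^2+y^2}=\frac{(-1)^nn!}{p_z(\zeta)^{n+1}}.
\end{align*}
Thus $\mathcal D_nK-(-1)^nn!\,\Psi$ is a cusp form, and is zero by (F2). The identity extends to elliptic $z$ by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KZ}]
By Eqs.~\ref{eq:ratio1} and \ref{eq:ratioN}, the kernel $K(\zeta,z)$ equals
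\begin{align*}
-\frac{2\pi E_k(\zeta)j(z)E_6(z)}{[j(\zeta)-j(z)]E_4(z)E_k(z)}\qquad\text{or}\qquad\frac{2\pi\alpha_N(\zeta)[1-\alpha_N(\zeta)]M_N(\zeta)^{n+1}}{[\alpha_N(\zeta)-\alpha_N(z)]M_N(z)^n},
\end{align*}
according as $N=1$ or $N>1$. In all three cases of the theorem, therefore,
\begin{align*}
F=\frac{(-1)^n}{2^{n-1}n!}\mathcal D_nK=2^{1-n}\Psi,
\end{align*}
and Eq.~\ref{eq:KZ} is twice Eq.~\ref{eq:general}.
\end{proof}

\section{Weight-4 Self-Energies by Termwise Differentiation}
\subsection{Two Laplace Equations on the Diagonal}\label{subsec:Laplace}
For $\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in PSL(2,\mathbb R)$, put
\begin{align}
w=w_\gamma(z):=\frac{(c\overline z+d)(z-\gamma\overline z)}{2iy}=\tau-i\sigma,\qquad\tau=\frac{a+d}2,\quad\sigma=\frac{c|z|^2+(d-a)x-b}{2y}.\label{eq:w}
\end{align}
The sign of $w$ will not matter. By Eq.~\ref{eq:dist},
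\begin{align}
v:=\tau^2+\sigma^2=\cosh^2\frac{\dist(z,\gamma z)}2,\qquad\lambda:=\log\left(1-\frac1v\right)=2\log\frac{|z-\gamma z|}{|z-\gamma\overline z|}.\label{eq:v}
\end{align}
For $\gamma z\neq z$, define
\begin{align}
A_\gamma:=(2v-1)\lambda+2,\qquad B_\gamma:=(4\tau^2-1)\left(\lambda+\frac1v\right)+\frac{2\tau^2}{v^2}.\label{eq:AB}
\end{align}
Since $Q_1(X)=\frac X2\log\frac{X+1}{X-1}-1$, we have $A_\gamma=-2Q_1(\cosh\dist(z,\gamma z))$. For the same reason, each of the $m$ terms of Eq.~\ref{eq:G} with $\gamma z=z$ equals $2\log(|z-z'|/2y)+2+o(1)$ as $z'\to z$. Thus Eq.~\ref{eq:self} reads
\begin{align}
G_2^{\HH/\G}(z)=\sum_{\gamma z\neq z}A_\gamma(z)+2m[1-\log(4\pi y)]-\frac m3\log|\Delta(z)|.\label{eq:selfA}
\end{align}
As $\R w^2=2\tau^2-v$, we also have
\begin{align}
B_\gamma-A_\gamma=\left(2\lambda+\frac2v+\frac1{v^2}\right)\R w^2.\label{eq:diff}
\end{align}
Expanding $\lambda$ in powers of $1/v$, we see that $A_\gamma$ and $B_\gamma$ are $O(v^{-2})$ for $v\geq2$, with an absolute constant. Now $v^{-2}$ is $16y^2$ times the term of Eq.~\ref{eq:maj} with $s=2$ and $\zeta=z$. So the series
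\begin{align}
A:=\sum_{\gamma\in\G,\,\gamma\neq1}A_\gamma,\qquad B:=\sum_{\gamma\in\G,\,\gamma\neq1}B_\gamma
\end{align}
converge locally uniformly away from the elliptic points. The quantities $v$ and $\tau^2$ are unchanged under $(\gamma,z)\mapsto(\delta\gamma\delta^{-1},\delta z)$ for $\delta\in PSL(2,\mathbb R)$. Hence $A$ and $B$ are $\G$-invariant, and are compatible with conjugation of $\G$.

\begin{lemma}[Laplace Equations]\label{lm:Laplace}
If $\mathcal S_4(\G)=0$, then, away from the elliptic points,
\begin{align}
LA=6A-2B,\qquad LB=-6.\label{eq:LAB}
\end{align}
\end{lemma}
\begin{proof}
From Eq.~\ref{eq:w} one finds $L\sigma=2\sigma$ and $y^2|\nabla\sigma|^2=v-1$. So $L$ acts on functions of $\sigma$ as $\partial_\sigma(v-1)\partial_\sigma$. Since $\partial_\sigma v=2\sigma$ and $(v-1)\partial_\sigma\lambda=2\sigma/v$,
\begin{align*}
(v-1)\partial_\sigma A_\gamma=4\sigma(v-1)\lambda+4\sigma-\frac{2\sigma}v,\qquad(v-1)\partial_\sigma B_\gamma=\frac{2\sigma(3\tau^2-\sigma^2)}{v^3}=2\I w^{-3}.
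\end{align*}
Differentiating once more, we obtain
\begin{align*}
LA_\gamma=(12v-4-8\tau^2)\lambda+12+\frac{2-8\tau^2}v-\frac{4\tau^2}{v^2}=6A_\gamma-2B_\gamma,\qquad LB_\gamma=6\R w^{-4}.
\end{align*}
The Bergman kernel $\sum_{\gamma\in\G}[(c\overline z+d)(\zeta-\gamma\overline z)]^{-4}$ has weight 4 in $\zeta$, and is a cusp form by Lemma~\ref{lm:maj}. It therefore vanishes. Setting $\zeta=z$ and separating the identity element, we get $\sum_{\gamma\neq1}w_\gamma^{-4}=-1$. Summation over $\gamma\neq1$ now proves Eq.~\ref{eq:LAB} in the sense of distributions. By elliptic regularity, $B$ and then $A$ are smooth.
\end{proof}

\begin{remark}
The factor $4\tau^2-1$ is the trace of $\gamma$ in the symmetric square representation. One may think of $B$ as a trace, on the diagonal, of the vector-valued Green's functions of \cite{Mellit,BF}. The relation between $LB$ and the Bergman kernel is a weight-4 analog of the identity of Jorgenson and Kramer \cite{JK} between the canonical and hyperbolic metrics. We do not rely on either interpretation.\eor
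\end{remark}

\subsection{Summation of the Companion Series}\label{subsec:B}
Assume from now on that $\mathcal S_4(\G)=0$ and that $\G$ has a Hauptmodul $J=q^{-1}+O(1)$ for which the cusps and elliptic points are exactly the three points with $J\in\{\infty,0,\kappa\}$. Put
\begin{align}
\Phi:=\frac{(iJ'/2\pi)^3}{J^2(J-\kappa)^2}=q+O(q^2),\qquad\Theta:=\frac{\Phi^2}\Delta.\label{eq:Phi}
\end{align}
The form $\Phi$ has weight 6. It has a simple zero at each cusp, order $3(m-1)-2m=m-3$ at each elliptic point of period $m$, and no other zeros or poles.

\begin{proposition}[Closed Form for $B$]\label{prop:B}
We have
\begin{align}
B=6\log(4\pi y)+2\log|\Phi|-5.\label{eq:B}
\end{align}
Moreover, $A$ and $B$ are $O(y)$ at each cusp.
\end{proposition}
\begin{proof}
The difference of the two sides of Eq.~\ref{eq:B} is $\G$-invariant. It is harmonic away from the elliptic points, by Lemma~\ref{lm:Laplace} and $L\log y=-1$. A bounded harmonic function on a thrice-punctured sphere is constant. So it suffices to show that the difference is bounded near each cusp and elliptic point, and tends to zero at $i\infty$.

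Move a given cusp to $i\infty$. By Lemma~\ref{lm:maj} and (F1), the elements outside $\G_\infty$ contribute $O(y^{-2})$ to $A$ and $B$. The translation by $\ell$ has $\tau=1$ and $\sigma=-\ell/2y$. The product formula for $\sinh$ and Poisson summation give, respectively,
\begin{align*}
\sum_{\ell\neq0}3\lambda&=-6\log\frac{\sinh2\pi y}{2\pi y}=-12\pi y+6\log(4\pi y)+o(1),\\
\sum_{\ell\neq0}\left(\frac3v+\frac2{v^2}\right)&=2y\int_{-\infty}^\infty\left[\frac3{1+\sigma^2}+\frac2{(1+\sigma^2)^2}\right]\D\sigma-5+o(1)=8\pi y-5+o(1).
\end{align*}
Hence $B=6\log(4\pi y)+2\log|q|-5+o(1)$, as required. The bound $A=O(y)$ follows by comparison with an integral, since $Q_1(1+2\sigma^2)$ is decreasing and integrable on $\sigma>0$.

Let $z_0=x_0+iy_0$ have period $m>1$. Its stabilizer consists of the rotations through $2\pi\ell/m$. For $0<\ell<m$ these have $\tau^2=\cos^2(\pi\ell/m)$, and Eq.~\ref{eq:v} gives
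\begin{align}
v\to1,\qquad\lambda=2\log\frac{|z-z_0|\sin(\pi\ell/m)}{y_0}+o(1)\qquad\text{as }z\to z_0.\label{eq:rot}
\end{align}
The remaining terms of $B$ have a continuous sum near $z_0$. Since $\sum_{\ell=1}^{m-1}[4\cos^2(\pi\ell/m)-1]=m-3$, we obtain $B=2(m-3)\log|z-z_0|+O(1)$, which matches $2\log|\Phi|$.
\end{proof}

\subsection{Evaluations of the Self-Energies}\label{subsec:values}
It remains to pass from $B$ to $A$. This is easy in the two situations that we need.

\begin{proposition}[Self-Energies in Terms of $\Theta$]\label{prop:values}
\emph{(a)} If $\G=\GN4$, then $G_2^{\HH/\G}(z)=\frac13\log|\Theta(z)|$ for all $z\in\HH$.

\emph{(b)} If $\G$ is as in \S\ref{subsec:B} and $z_0$ has period $m\in\{2,3\}$, then
\begin{align}
G_2^{\HH/\G}(z_0)=\begin{cases}\dfrac23\log\left|\dfrac{64}{\kappa^2}\displaystyle\lim_{z\to z_0}[J(z)-J(z_0)]\Theta(z)\right|,&m=2,\\[10pt]\log|\Theta(z_0)|,&m=3.\end{cases}\label{eq:ell}
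\end{align}
\end{proposition}
\begin{proof}
(a) There are no elliptic points. The function $U:=3A-B+1$ satisfies $LU=6U$ by Lemma~\ref{lm:Laplace}, and is $O(y)$ at each cusp. The Eisenstein series $\mathcal E:=\mathcal E_{PSL(2,\mathbb Z)}(\cdot,3)$ satisfies the same equation, and is at least $y^3$ at each cusp. So for $\varepsilon>0$, the invariant function $V=\pm U-\varepsilon\mathcal E$ attains a maximum, at which $6V=LV\leq0$. Thus $|U|\leq\varepsilon\mathcal E$ for every $\varepsilon$, and $U=0$. Now insert $A=(B-1)/3$ and Eq.~\ref{eq:B} into Eq.~\ref{eq:selfA}.

(b) Let $\delta$ run through the stabilizer of $z_0$. By Eq.~\ref{eq:w} and the chain rule, $w_{\gamma\delta}(z_0)^2=w_\gamma(z_0)^2/\delta'(\overline{z_0})$, where $\delta'(\overline{z_0})$ runs through the $m$-th roots of unity. So on each coset of the stabilizer, $v$ is constant and $w^2$ sums to zero. By Eq.~\ref{eq:diff},
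\begin{align*}
\sum_{\gamma z_0\neq z_0}A_\gamma(z_0)=\sum_{\gamma z_0\neq z_0}B_\gamma(z_0)=\lim_{z\to z_0}\Bigl[B(z)-\sum_{\delta\neq1}B_\delta(z)\Bigr].
\end{align*}
If $m=3$, both rotations have $\tau^2=1/4$, so $\sum_{\delta\neq1}B_\delta\to1$. Eqs.~\ref{eq:selfA} and \ref{eq:B} then give $\log|\Theta(z_0)|$.

If $m=2$, then $\tau=0$ and $B_\delta=-2\log(|z-z_0|/y_0)-1+o(1)$ by Eq.~\ref{eq:rot}. Writing $\Phi\sim C/(z-z_0)$, we obtain in the same way
\begin{align*}
G_2^{\HH/\G}(z_0)=2\log|4\pi C|-\frac23\log|\Delta(z_0)|=\frac23\log\left|\frac{64\pi^3C^3}{\Delta(z_0)}\right|.
\end{align*}
If $J-J(z_0)\sim\beta(z-z_0)^2$, then Eq.~\ref{eq:Phi} gives $|C|=|\beta|/(\pi^3|\kappa|^2)$. Hence $|[J-J(z_0)]\Phi^2|\to|\beta C^2|=\pi^3|\kappa^2C^3|$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
For $\G=\GN N$, the function $\Theta=q+O(q^2)$ is rational in $J$. We know the divisor of $\Phi$, and the order of $\Delta$ at a cusp is the width of that cusp. Hence (F3) gives
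\begin{align}
\Theta=\frac1{J-1728},\quad\frac1J,\quad\frac1{J-27},\quad\frac J{(J-16)^2}\qquad\text{for }N=1,2,3,4.\label{eq:Theta}
\end{align}

The map $z\mapsto2z$ conjugates $\G_0(4)$ to $\G(2)$, whose cusps all have width 2. So $\Delta(2z)$ has the same weight, divisor and leading coefficient on $\G_0(4)$ as $\Phi^2$. Thus $\Theta=\Delta(2z)/\Delta(z)$, and Proposition~\ref{prop:values}(a) is part (b) of the theorem.

For the four elliptic points, we substitute Eq.~\ref{eq:Theta} into Eq.~\ref{eq:ell}. The points of period 3 give $-\log1728=-3\log12$ for $N=1$, and $-\log27=-3\log3$ for $N=3$. At the points of period 2 the limit equals 1, and $\frac23\log(64/\kappa^2)$ is $-4\log6$ for $N=1$ and $-4\log2$ for $N=2$.

Finally, let $z_0=i/\sqrt N$ with $N\in\{2,3,4\}$. The Fricke involution $z\mapsto-1/(Nz)$ normalizes $\G$ and fixes $z_0$. By the transformation law of $\eta$, it sends $J-\kappa$ to $\kappa^2/(J-\kappa)$. As $J-\kappa>0$ on the imaginary axis, $J(z_0)=2\kappa$. For $N=4$ this gives $\Theta(z_0)=1/8$, and the self-energy is $-\log2$.

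For $N\in\{2,3\}$, adjoin the involution to $\G$ to form $\G^+$. This group has no cusp forms of weight 4, and has the Hauptmodul $J^+=J^2/(J-\kappa)$. The involution exchanges the two cusps of $X_0(N)$ and fixes exactly the points $J=0$ and $J=2\kappa$. So \S\ref{subsec:B} applies to $\G^+$ with $\kappa^+=4\kappa$, and $z_0$ has period 2 in $\G^+$. From Eq.~\ref{eq:Phi},
\begin{align*}
J^+-\kappa^+=\frac{(J-2\kappa)^2}{J-\kappa},\qquad\Phi^+=\frac{J\Phi}{J-2\kappa},\qquad(J^+-\kappa^+)\Theta^+=J^+\Theta.
\end{align*}
The last expression equals $2^{N-1}$ at $z_0$. Since the involution fixes $z_0$, we have $G_2^{\HH/\G^+}(z_0,z')=2G_2^{\HH/\G}(z_0,z')$. Therefore, by Eqs.~\ref{eq:self} and \ref{eq:ell},
\begin{align*}
G_2^{\HH/\G}(z_0)=\frac12G_2^{\HH/\G^+}(z_0)=\frac13\log\frac{2^{N+1}}{\kappa^2}.
\end{align*}
This is $-3\log2$ for $N=2$, and $-2\log(3/\sqrt[3]4)$ for $N=3$.
\end{proof}

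\begin{remark}
The argument for Proposition~\ref{prop:values}(a) extends to $N\leq3$. Near an elliptic point $z_0$ of period $m$, Eq.~\ref{eq:rot} gives $U=4m\log|z-z_0|+O(1)$. The function $2G_3^{\HH/\G}(z,z_0)$ has the same singularity, is annihilated by $L-6$, and vanishes at the cusps. Subtracting these functions from $U$ leaves a solution with removable singularities, which is zero as before. So, for non-elliptic $z$,
\begin{align*}
G_2^{\HH/\GN N}(z)=\frac13\log|\Theta(z)|+\frac23\sum_{z_0}G_3^{\HH/\GN N}(z,z_0),
\end{align*}
where $z_0$ runs over the inequivalent elliptic points. With Eq.~\ref{eq:Theta}, this recovers the three relations between self-energies and weight-6 Green's functions in \cite[\S1.1]{ZhouII}.\eor
\end{remark}

\end{document}
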